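# Sharp Bounds on Herd Effects and Per-Exposure Efficacy in Cluster Randomized Trials Under Arbitrary Transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cluster randomized trial (CRT) against an infectious disease, the intent-to-treat (ITT) effect mixes the protection given at each exposure with its amplification through the contact network. We determine exactly how the two are related when the network, individual heterogeneity, disease dynamics and noncompliance are unrestricted, and infection may pass between clusters. The main restriction is that treating a cluster multiplies its members' infection rates by factors between $\theta$ and 1. We show that every such epidemic has the same arm-wise outcome laws as one driven by a single stopped Poisson process. For ITT effects, this gives an explicit sharp ceiling on herd protection and the sharp lower bound on per-exposure efficacy. For network effects among compliance types, it gives sharp bounds through an optimal stopping recursion. These bounds can establish a positive spillover effect where monotonicity alone cannot. We also give tests that are valid in finite samples without partial interference and attain the best error exponent available for independent clusters.

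*Keywords:* Bounds, Interference, Noncompliance, Optimal Stopping, Partial Identification

## 1 Introduction

### 1.1 Motivation: What Does a Cluster Randomized Trial Say About Transmission?

CRTs assign whole households, schools or villages to an intervention, so their ITT effect includes the protection that people give one another. For example, Cowling et al. (2009) gave face masks and hand sanitizer to randomly chosen Hong Kong households with an influenza case. In the subset reanalyzed by Park and Kang (2023), 12.4% of contacts were infected in control households and 4.7% in treated ones, although many treated contacts did not use the items.

A result of this kind has two possible explanations. The intervention may block most of each exposure. Or it may block a little, and the network may amplify that little. The answer determines who benefits and whether the result carries over to other settings.

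The usual way to separate the two is to fit a transmission model. Park and Kang avoided such models and bounded the effects among never-takers, always-takers and compliers. Their analysis assumes partial interference, meaning that clusters do not affect one another. It does not model the outcome as the result of transmission, and it leaves uniformly valid confidence sets open.

This paper asks what follows from one restriction on the mechanism: the intervention removes at most a fraction $1-\theta$ of anyone's instantaneous risk. Fixing $\theta$ gives bounds on network effects. Finding the values of $\theta$ that the data reject gives a bound on per-exposure efficacy.

### 1.2 Contributions and Prior Work

Our main result, Theorem 4.1, identifies all pairs of treated and control outcome laws that the restriction allows, over all epidemics. It has four consequences.

1. Given the outbreak sizes in one arm, a single explicit epidemic has the largest possible effect on every tail probability at once (Theorem 3.1).
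2. A recursion with no backtracking decides whether two outbreak-size distributions are compatible with $\theta$ (Theorem 3.2).
3. The sharp bounds on effects among compliance types have a dual formula in which every choice of score gives a valid bound (Theorem 4.2).
4. Finite-sample inference is possible under arbitrary transmission between clusters, at no cost in the error exponent (Theorem 4.3).

The distinction between per-exposure and population-level effects is classical (Halloran et al., 1997). O'Hagan et al. (2014) explain why standard trial analyses do not recover per-exposure effects. Stensrud and Smith (2023) identify effects conditional on exposure when treatment does not change exposure, which fails in a CRT. Cai et al. (2021) identify effects under contagion from infection times, and Eck et al. (2022) show that contagion can mislead randomized comparisons. Kang and Keele (2018) show that a CRT does not point-identify effects among compliance types. To our knowledge, the sharp relation between per-exposure efficacy and the outcome laws of a CRT has not been determined before.

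Several tools come from elsewhere. Representing an epidemic by accumulated exposure goes back to Sellke (1983), and our deadline rule is an analogue of the barrier of Root (1969). The sign-change argument follows Karlin and Novikoff (1963). Validity for every choice of dual variables is the principle used by Ji et al. (2023). Our tests use e-values from an information projection (Grünwald et al., 2024) and the counting argument of Hoeffding (1965).

The inequalities in Proposition 3.3 are versions of Wald's (1947) information bound, of fluctuation–response inequalities (Dechant and Sasa, 2020; Di Terlizzi and Baiesi, 2019), and of the Poisson channel bound (Kabanov, 1978). They control single summaries, whereas our theorems describe the whole attainable set.

## 2 Setup

### 2.1 Notation

There are $J$ clusters, and $Z_j\in\{0,1\}$ is the assignment of cluster $j$. The cluster has a baseline type $X_j$ in a finite set $\mathcal X$. The type fixes the number of members at risk, their discretized covariates and their compliance types. It need not be observed. The largest cluster size in $\mathcal X$ is $n$.

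Let $S_j(t)$ be the set of members infected by time $t\ge0$, with $S_j(0)=\emptyset$. Write $S_j=S_j(\infty)$ and $N_j=|S_j|$. We call $(X_j,S_j)$ the *record* of the cluster. A finite follow-up is the case in which all rates vanish after its end. Conversely, a deterministic change of clock compresses $[0,\infty)$ into any follow-up window.

We write $Pf$ for the mean of $f$ under $P$, KL for Kullback–Leibler divergence, and kl for its Bernoulli version. Also, $\phi(x)=x-1-\log x$.

### 2.2 Potential Epidemics and Interference

Let $U$ be an arbitrary random element containing $X_1,\dots,X_J$ and everything else that assignment does not affect. This may include a time-varying contact network, susceptibilities, infectious periods, index cases and outside sources of infection. The history $\mathcal G_t$ is generated by $U$ and by the infections in *all* clusters up to time $t$.

A *mechanism* consists of a law for $U$ and two nonnegative $\mathcal G$-predictable rates $\lambda^0_{ji}(t),\lambda^1_{ji}(t)$ for each member $i$ of each cluster $j$. The rates are locally integrable along every path and vanish once that person is infected. Their dependence on the history is otherwise arbitrary.

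### 2.3 Assumptions on Randomization and Transmission

Fix $\theta,p\in(0,1)$.

- **(A1) Randomization.** $Z$ is independent of $U$, and $\Pr(Z=z)\le\kappa\,p^{|z|}(1-p)^{J-|z|}$ for all $z$ and a known $\kappa$.
- **(A2) Exclusion Restriction.** Under the assignment vector $z$, member $i$ of cluster $j$ is infected with intensity $\lambda^{z_j}_{ji}(t)$.
- **(A3) Bounded, Monotone Efficacy.** $\theta\lambda^0_{ji}(t)\le\lambda^1_{ji}(t)\le\lambda^0_{ji}(t)$ for all $j,i,t$.

Assumption (A1) holds with $\kappa=1$ under Bernoulli randomization. Under complete randomization of $m=pJ$ clusters, it holds with $\kappa=1/\Pr\{\mathrm{Bin}(J,p)=m\}\le J+1$.

Assumption (A2) lets a cluster's assignment affect other clusters through the infections that it prevents, without limit. It allows masks to protect both the wearer and others in the same cluster. It excludes any direct effect of one cluster's masks on the rates in another.

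Assumption (A3) lets the reduction vary with the person, the source, the time and the history. In particular, it may be zero for those who do not comply. If infection rates are proportional to the inhaled dose, (A3) says that the intervention filters out at most a fraction $1-\theta$ of any dose.

These assumptions are not nested with those of Park and Kang. Potential outcomes are stochastic here, partial interference is dropped, and monotonicity is imposed on rates instead of outcomes.

### 2.4 Causal Estimands of Interest and Problem Statement

For $z\in\{0,1\}$, let $P^z$ be the law of the record of a uniformly chosen cluster when its assignment is set to $z$ and the other assignments are drawn from the design. Under Bernoulli randomization, $P^z$ is the average law of the records in arm $z$. The same holds under complete randomization with partial interference.

Let $\mathcal C_\theta$ be the set of pairs $(P^0,P^1)$ arising from some $J$, design and mechanism satisfying (A1)–(A3). These sets shrink as $\theta$ increases.

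Let $\mu$ and $\nu$ be the laws of $N$ under $P^0$ and $P^1$. Denote their means by $m_0,m_1$, and write $\bar\mu_k=\mu(N\ge k)$ and $\bar\nu_k=\nu(N\ge k)$. The ITT effect is $m_0-m_1$ divided by the mean cluster size.

For the network effects, assume there are no defiers. Let $g_a(x,S)$ count the infected members of compliance type $a\in\{\mathrm{NT},\mathrm{AT},\mathrm{CO}\}$, that is, never-takers, always-takers or compliers. Let $\bar n_a>0$ be the mean number of members of that type, which is identified from take-up. The effects are
$$\tau_a=(P^0g_a-P^1g_a)/\bar n_a .$$

In arm $z$ we observe a function $o_z$ of the record, with law $Q^z$. For example, $o_z$ may consist of the covariates, the infections and the take-up in that arm. The data are *compatible with $\theta$* if $(Q^0,Q^1)$ comes from a pair in $\mathcal C_\theta$. The sharp lower bound on per-exposure efficacy is
$$e^*=1-\sup\{\theta:\text{the data are compatible with }\theta\},\qquad\sup\emptyset=0 .$$

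## 3 Analyzing Intent-to-Treat Effects

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process. For $d\in[0,\infty]^n$, put
$$B_k(d)=\Pr(\Gamma_1\le d_1,\dots,\Gamma_k\le d_k).$$
As $d_k$ runs from $0$ to $\infty$, $B_k$ increases continuously from $0$ to $B_{k-1}$, where $B_0=1$. Hence every law $\mu$ on $\{0,\dots,n\}$ has *deadlines* $d(\mu)$ with $B_k(d(\mu))=\bar\mu_k$ for all $k$.

In the *deadline chain*, member $k$ is exposed from the infection of member $k-1$ until time $d_k$, and member 1 from time 0. The rate of exposure is 1 under control and $\theta$ under treatment.

**Theorem 3.1.** *Suppose (A1)–(A3) hold. For $k=1,\dots,n$,*
$$\bar\nu_k\ \ge\ B_k\big(\theta\,d(\mu)\big),\qquad \bar\mu_k\ \le\ B_k\big(d(\nu)/\theta\big).$$
*For every $\mu$, the chain with deadlines $d(\mu)$ has control law $\mu$ and attains the first bound for all $k$. For every $\nu$, the chain with deadlines $d(\nu)/\theta$ has treated law $\nu$ and attains the second for all $k$.*

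Summing over $k$ gives the sharp ceiling on the ITT effect. For $n=1$, the theorem is the familiar fact that heterogeneity attenuates a hazard ratio.

Now suppose that control outbreaks have the size law of a Poisson branching process with reproduction number $R$, one index case, and at most $n$ secondary cases. Then $d_k=Rk$, and the bound is the same process with reproduction number $\theta R$. So the textbook forecast $R\mapsto\theta R$ is the most optimistic one, whatever mechanism produced the outbreaks.

The next theorem uses both distributions in full. Start from $W_0\equiv1$. At step $k=1,\dots,n$, seek $(d_k,c_k)\in[0,\infty]^2$ such that
$$w_k(t)=W_{k-1}(t)-\mathbf 1\{t\ge d_k\}\min\{W_{k-1}(t),c_k\}$$
satisfies
$$\int_0^\infty e^{-t}w_k(t)\,dt=\bar\mu_k,\qquad \theta^k\int_0^\infty e^{-\theta t}w_k(t)\,dt=\bar\nu_k. \tag{1}$$
Then set $W_k(t)=\int_0^tw_k$. All these functions are piecewise polynomials.

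**Theorem 3.2.** *The pair $(\mu,\nu)$ is compatible with $\theta$ if and only if all $n$ steps have a solution. Whenever $w_k$ exists, it is unique almost everywhere.*

Bisection in $\theta$ therefore computes $e^*$ from outbreak sizes. Taking every $c_k=\infty$ gives the deadline chain. Both theorems can also be applied within strata of cluster size or of other observed baseline variables.

For simpler bounds, let $\bar\sigma^2$ be the largest variance of $N$ over mixtures of $\mu$ and $\nu$. Let $\mathcal I$ be the mutual information between $Z\sim\mathrm{Bernoulli}(p)$ and a record drawn from $P^Z$.

**Proposition 3.3.** *Suppose (A1)–(A3) hold. Then:*

*(a) $\mathrm{KL}(P^0\|P^1)\le\phi(\theta)m_0$ and $\mathrm{KL}(P^1\|P^0)\le\phi(1/\theta)m_1$.*

*(b) $(m_0-m_1)^2\le2\phi(\theta)\,m_0\,\bar\sigma^2$.*

*(c) $\mathcal I\le C(\theta)\{pm_1+(1-p)m_0\}$, where $C(\theta)=\max_q\mathrm{kl}\big(\tfrac{q\theta}{q\theta+1-q}\,\big\|\,q\big)$. Clusters of size one approach this bound as the risk tends to zero, with $p$ equal to the maximizing $q$.*

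As $\theta\to1$, $2\phi(\theta)\sim(1-\theta)^2$. Part (b) thus says that the network amplifies a small efficacy by at most $(\bar\sigma^2/m_0)^{1/2}$. For a rare outcome and equal cluster sizes, this is about the square root of the design effect. Subcritical Poisson branching attains it as $n\to\infty$, with factor $1/(1-R)$.

Part (c) says that, per case, no cluster design gives more evidence against the absence of an effect than individual randomization can give for an intervention that protects its recipient. This is a model-free counterpart of the simulation finding of Hitchings et al. (2018), in which CRTs were never the more powerful design.

## 4 Analyzing Network Effects Among Compliance Types

### 4.1 Overview

Under (A2), an epidemic can respond to a cluster's assignment only through the infections in that cluster. It therefore behaves like a sequential test of whether a Poisson rate is 1 or $\theta$, and each observation costs one infection. We make this exact and then use it to obtain bounds and tests.

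### 4.2 Reduction to a Stopped Poisson Process

A *flow* consists of a probability vector $\pi$ on $\mathcal X$ and measurable functions $w_{x,S,i}(t)\ge0$, one for each record $(x,S)$ and each member $i\notin S$. Put $W_{x,\emptyset}\equiv\pi(x)$ and
$$W_{x,S}(t)=\sum_{i\in S}\int_0^tw_{x,S\setminus\{i\},i}\quad(S\ne\emptyset),\qquad K_{x,S}=W_{x,S}-\sum_{i\notin S}w_{x,S,i}.$$
We require each $K_{x,S}$ to be nonnegative and nondecreasing, up to null sets, and we take it right-continuous. The flow defines
$$P^z(x,S)=r^{|S|+1}\int_0^\infty e^{-rt}K_{x,S}(t)\,dt,\qquad r=\theta^z. \tag{2}$$
Informally, $w$ moves outbreaks from $S$ to $S\cup\{i\}$, and $K$ counts those that have stopped.

Let $\mathcal L$ be the class of convex Lipschitz functions on $[0,\infty)$. For $V\in\mathcal L$, define
$$(\mathsf TV)(\ell)=\max_{T\in[0,\infty]}\int_0^TV\big(\theta\ell e^{(1-\theta)u}\big)e^{-u}\,du .$$
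Given real functions $f_0,f_1$ on records, put $R_{x,S}(\ell)=f_0(x,S)+\ell f_1(x,S)$. Set $V_{x,S}=R_{x,S}$ if $S$ is the whole cluster, and otherwise
$$V_{x,S}=R_{x,S}+\mathsf T\Big(\max_{i\notin S}V_{x,S\cup\{i\}}-R_{x,S}\Big). \tag{3}$$
Finally, let $v_\theta(f_0,f_1)=\max_xV_{x,\emptyset}(1)$.

**Theorem 4.1.** *The set $\mathcal C_\theta$ consists exactly of the pairs (2) defined by flows. It is compact and convex, and*
$$\max_{(P^0,P^1)\in\mathcal C_\theta}\big(P^0f_0+P^1f_1\big)=v_\theta(f_0,f_1).$$
*Every pair in $\mathcal C_\theta$ is produced by an isolated cluster with $\lambda^1=\theta\lambda^0$, whose total infection rate is $\theta^z$ until a stopping time and zero afterwards.*

### 4.3 Bounds with Optimal Stopping

For a function $g$ on records, define
$$\mathrm{UB}(g)=\inf_{\psi_0,\psi_1}\Big\{Q^0\psi_0+Q^1\psi_1+v_\theta\big(g-\psi_0\circ o_0,\ -g-\psi_1\circ o_1\big)\Big\}. \tag{4}$$
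The infimum is over real-valued scores $\psi_z$ of the data observed in arm $z$.

**Theorem 4.2.** *Suppose the data are compatible with $\theta$. The values of $P^0g-P^1g$ attained by mechanisms that satisfy (A1)–(A3) and reproduce $(Q^0,Q^1)$ form exactly the interval $[-\mathrm{UB}(-g),\mathrm{UB}(g)]$.*

Taking $g=g_a$ and dividing by $\bar n_a$ gives the sharp bounds on $\tau_a$. The scores play the role of Park and Kang's classifiers: any choice gives a valid bound, and a good choice gives a short one.

### 4.4 Theoretical Properties of Inference

Let $O_j=(Z_j,o_{Z_j}(X_j,S_j))$ take values in a finite set $\mathcal O$, and let $\hat\omega$ be the empirical distribution of $O_1,\dots,O_J$. Let $\mathcal P_\theta$ be the set of laws of $O$ when $Z\sim\mathrm{Bernoulli}(p)$ and the record is drawn from $P^Z$, for some $(P^0,P^1)\in\mathcal C_\theta$. Define
$$I_\theta(\omega)=\min_{P\in\mathcal P_\theta}\mathrm{KL}(\omega\|P),\qquad M=\binom{J+|\mathcal O|-1}{|\mathcal O|-1},\qquad \hat p_\theta=\min\{1,\kappa Me^{-JI_\theta(\hat\omega)}\}.$$
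For $h\ge0$ on $\mathcal O$, put $v(h)=\max_{P\in\mathcal P_\theta}Ph$. This is computed by (3), with $f_0=(1-p)h(0,o_0)$ and $f_1=p\,h(1,o_1)$.

**Theorem 4.3.**

*(a) Under (A1)–(A3), $\mathrm E\prod_jh(O_j)\le\kappa\,v(h)^J$ for every fixed $h\ge0$.*

*(b) Under (A1)–(A3), $\Pr(\hat p_\theta\le\alpha)\le\alpha$ for every $J$ and $\alpha\in(0,1)$.*

*(c) Suppose the design is Bernoulli and the $O_j$ are i.i.d. with any law $\omega$. Then $-J^{-1}\log\hat p_\theta\to I_\theta(\omega)$ almost surely, and the limit is positive exactly when the data are incompatible with $\theta$. Any p-values $p_J$ that are valid for i.i.d. clusters from $\mathcal P_\theta$ satisfy $\limsup(-J^{-1}\log p_J)\le I_\theta(\omega)$ almost surely.*

Parts (a) and (b) need no independence between clusters. They hold even if the whole trial is one epidemic.

The quantity $\hat e=1-\sup\{\theta:\hat p_\theta>\alpha\}$ is therefore a finite-sample lower confidence bound for efficacy. In the setting of (c), $\liminf\hat e\ge e^*$ almost surely, because the sets $\mathcal C_\theta$ are nested. The factor $M$ is costly in small trials. There one can prespecify $h$ from a working model and reject when $\prod_jh(O_j)\ge\kappa v(h)^J/\alpha$. A wrong working model affects only power.

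Part (b) also applies to the complete records, although they are not observed. With probability at least $1-\alpha$, their true table is among the tables that agree with the data and have $\hat p_\theta>\alpha$. Optimizing over these tables gives simultaneous bounds on the realized between-arm contrasts in all compliance types.

## 5 Examples

These examples are population calculations with two members at risk and $\theta=1/2$.

**A ceiling on herd protection.** Let $(\bar\mu_1,\bar\mu_2)=(0.3,0.1)$. For $d_2\ge d_1$ we have $B_2(d)=1-e^{-d_1}-d_1e^{-d_2}$, so $d(\mu)\approx(0.357,0.579)$. Theorem 3.1 gives $\bar\nu_1\ge0.163$ and $\bar\nu_2\ge0.029$. An intervention that at most halves each exposure cannot prevent more than 52% of infections in this population.

**Using both distributions.** Keep $\mu$ and let $(\bar\nu_1,\bar\nu_2)=(0.3,0.033)$. The inequalities of Theorem 3.1 hold. However, the first step of (1) gives $w_1\equiv0.3$, and the second then requires $\bar\nu_2\ge0.036$. Theorem 3.2 shows that the data are incompatible with $\theta=1/2$.

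**A positive spillover effect.** Each household has one never-taker and one complier, who are infected independently. Their risks are $0.19$ and $0.0199$ under control, and $0.10$ and $0.01$ under treatment. These values arise from halving both rates. In the control arm only the total count is observed.

Monotonicity of outcomes allows $\tau_{\rm NT}=0$ here, because the compliers' control risk $q$ could be $0.1099$. Under (A3), Proposition 3.3(a) gives
$$\mathrm{kl}(0.01\|q)\le0.11\,\phi(2)<0.0338,$$
so $q<0.061$. Hence $\tau_{\rm NT}>0.048$. The lower bound in Theorem 4.2 is at least this large.

## 6 Conclusion

We have characterized what the final outcomes of a CRT imply about per-exposure efficacy and network effects when transmission is otherwise unrestricted. In practice, trials should report the distribution of outbreak sizes in each arm, since it limits how much of the ITT effect can be amplification.

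Three limitations remain. The results do not cover direct source control across clusters or interventions that raise infection rates. The bounds are sharp for final outcomes, and infection times may tighten them. Finally, Theorem 4.3 is optimal in its exponent, but we do not claim the shortest intervals at the $J^{-1/2}$ scale.

# Supplementary Material

Section A proves four lemmas. Section B proves the results of the paper, beginning with Theorem 4.1, on which the others rely.

## A Useful Lemmas

Write $\ell_k(t)=\theta^ke^{(1-\theta)t}$. Throughout, $W$ is a nonnegative, nondecreasing, right-continuous function on $[0,\infty)$ of polynomial growth, with $W(0-)=0$. Let $\mathcal K(W)$ be the set of nondecreasing right-continuous $K$ with $0\le K\le W$. For fixed $k$, put
$$\Lambda_V(W,K)=\int_0^\infty V(\ell_{k+1}(t))\,e^{-t}\{W(t)-K(t)\}\,dt .$$
A prime on a convex function denotes its right derivative.

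**Lemma A.1.** *If $V\in\mathcal L$, then $H=\mathsf TV$ is nonnegative and belongs to $\mathcal L$. For $\ell>0$ and $\gamma\in[\theta,1]$,*
$$(1-\gamma)\ell H'(\ell)+V(\gamma\ell)-H(\ell)\le0. \tag{5}$$

*Proof.* Taking $T=0$ gives $H\ge0$. Since $\int_0^\infty\theta e^{(1-\theta)u}e^{-u}du=1$, the function $H$ is a supremum of convex functions with the Lipschitz constant of $V$. Taking $T=\infty$ and applying Jensen's inequality gives $H\ge V$, which is (5) at $\gamma=1$.

Restricting the maximum to $T\ge\epsilon$ gives
$$H(\ell)\ge\int_0^\epsilon V(\theta\ell e^{(1-\theta)u})e^{-u}du+e^{-\epsilon}H(\ell e^{(1-\theta)\epsilon}).$$
Differentiating at $\epsilon=0$ gives (5) at $\gamma=\theta$. The left side of (5) is convex in $\gamma$, so the inequality holds between the endpoints. ∎

**Lemma A.2.** *For $V\in\mathcal L$,*
$$\max_{K\in\mathcal K(W)}\Lambda_V(W,K)=\int\mathsf TV(\ell_k(s))\,e^{-s}\,dW(s).$$

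*Proof.* By a change of variable,
$$e^{-s}\,\mathsf TV(\ell_k(s))=\max_{T\ge s}\int_s^TV(\ell_{k+1}(t))e^{-t}dt. \tag{6}$$
For $y\in(0,W(\infty))$, let $s(y)=\inf\{t:W(t)\ge y\}$ and $T(y)=\inf\{t:K(t)\ge y\}\ge s(y)$. Then $W(t)-K(t)=\int\mathbf 1\{s(y)\le t<T(y)\}dy$, and $s$ maps Lebesgue measure to $dW$. Fubini's theorem and (6) give the upper bound.

For equality, let $T^*(s)$ be the smallest maximizer in (6). It is nondecreasing in $s$, hence measurable. Take $K(t)=\int\mathbf 1\{T^*(s)\le t\}dW(s)$. ∎

**Lemma A.3.** *Suppose (A2) and (A3) hold and $f_0,f_1\ge0$. Fix a set $A$ of clusters and the assignments outside $A$. With $\mathrm E_z$ denoting expectation under assignment $z$,*
$$\sum_{z_A\in\{0,1\}^A}\mathrm E_z\prod_{j\in A}f_{z_j}(X_j,S_j)\le v_\theta(f_0,f_1)^{|A|}.$$

*Proof.* Let $\mathrm E_*$ refer to the assignment $z_A=0$. Put $\gamma_{ji}=\lambda^1_{ji}/\lambda^0_{ji}\in[\theta,1]$, with $0/0=1$. Define $L_j$ as follows. It starts at 1 and is multiplied by $\gamma_{ji}$ when member $i$ of cluster $j$ is infected. Between these times,
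$$dL_j=L_j\sum_i(1-\gamma_{ji})\lambda^0_{ji}\,dt .$$
By the likelihood formula for point processes (Jacod, 1975), the law under $z$ has density $\prod_{j\in A:z_j=1}L_j(t)$ on $\mathcal G_t$ with respect to the law under $z_A=0$. Therefore
$$\sum_{z_A}\mathrm E_z\prod_{j\in A}f_{z_j}(X_j,S_j(t))=\mathrm E_*\prod_{j\in A}R_{X_j,S_j(t)}(L_j(t))\le\mathrm E_*\prod_{j\in A}G_j(t),$$
where $G_j(t)=V_{X_j,S_j(t)}(L_j(t))$. Here we used $V_{x,S}\ge R_{x,S}\ge0$.

Between jumps, $L_j$ is absolutely continuous and nondecreasing. So $G_j$ has finite variation, and its drift in state $(x,S)$ is
$$\sum_{i\notin S}\lambda^0_{ji}\Big\{(1-\gamma_{ji})L_jV_{x,S}'(L_j)+V_{x,S\cup\{i\}}(\gamma_{ji}L_j)-V_{x,S}(L_j)\Big\}.$$
An affine function $R$ satisfies $(1-\gamma)\ell R'(\ell)+R(\gamma\ell)-R(\ell)=0$. Adding this identity to (5), with $V=\max_iV_{x,S\cup\{i\}}-R_{x,S}$, shows that every term in braces is nonpositive.

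Two different $G_j$ never jump together. By the product rule, $\prod_{j\in A}G_j$ is a nonnegative local supermartingale, and hence a supermartingale. Its initial value is at most $v_\theta(f_0,f_1)^{|A|}$. Finally, $S_j(t)=S_j$ for large $t$, so we may let $t\to\infty$ by bounded convergence. ∎

Call $K_{d,c}(t)=\mathbf 1\{t\ge d\}\min\{W(t),c\}$ a *window*, where $d,c\in[0,\infty]$.

**Lemma A.4.** *For each $\tilde K\in\mathcal K(W)$, there is a window $K$ with the same integrals as $\tilde K$ against $e^{-t}$ and $e^{-\theta t}$. It is unique almost everywhere, and $\Lambda_V(W,K)\ge\Lambda_V(W,\tilde K)$ for every $V\in\mathcal L$.*

*Proof.* For any window, $D=\tilde K-K_{d,c}$ is nonnegative before $d$. From $d$ on, $D(t)>0$ exactly when $\tilde K(t)>c$, which holds on a possibly empty half-line. Thus $D$ has the weak sign pattern $(+,-,+)$, with cut points $d\le d'\le\infty$.

*Existence.* Write $\langle K\rangle_r=\int e^{-rt}K(t)\,dt$. Both $\langle K_{d,c}\rangle_1$ and $\langle K_{d,c}\rangle_\theta$ are continuous on $[0,\infty]^2$. Choose $d^*$ with $\langle K_{d^*,\infty}\rangle_1=\langle\tilde K\rangle_1$.

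For each $d\le d^*$, some $c$ gives $\langle K_{d,c}\rangle_1=\langle\tilde K\rangle_1$. This window is unique almost everywhere, because windows increase with $c$. By compactness, its integral against $e^{-\theta t}$ is then continuous in $d$.

At $d=0$ the sign pattern of $D$ is $(-,+)$. At $(d,c)=(d^*,\infty)$ it is $(+,-)$. Since $\langle D\rangle_1=0$ and $e^{(1-\theta)t}$ is increasing, $\langle D\rangle_\theta\ge0$ in the first case and $\langle D\rangle_\theta\le0$ in the second. Some intermediate $d$ gives $\langle D\rangle_\theta=0$.

*Dominance.* For any window with $\langle D\rangle_1=\langle D\rangle_\theta=0$,
$$\Lambda_V(W,K)-\Lambda_V(W,\tilde K)=\int V(\ell_{k+1})e^{-t}D\,dt .$$
This integral does not change if an affine function is subtracted from $V$. If $d<d'<\infty$, subtract the chord of $V$ through $\ell_{k+1}(d)$ and $\ell_{k+1}(d')$. The integrand becomes nonnegative. For strictly convex $V$, the integral is then positive unless $D=0$ almost everywhere. In the remaining cases $D$ changes sign at most once, and the two vanishing integrals force $D=0$ almost everywhere.

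*Uniqueness.* Apply dominance to two matching windows in both orders, with a strictly convex $V\in\mathcal L$. ∎

## B Proofs of the Results in the Main Paper

### B.1 Proof of Theorem 4.1

Let $\mathcal D$ be the set of pairs (2) defined by flows. Induction on $|S|$ gives
$$0\le w_{x,S,i}(t)\le W_{x,S}(t)\le t^{|S|}. \tag{7}$$
We will repeatedly use the identity $\int e^{-rs}dW(s)=r\int e^{-rt}W(t)\,dt$.

**Step 1: $\mathcal D\subset\mathcal C_\theta$.** Given a flow, take one cluster, draw $X=x$ from $\pi$, and suppress $x$ in the notation. At time 0, draw a ticket $y$ uniformly from $(0,\pi(x))$ and include it in $U$. On entering $S\neq\emptyset$ at time $s$, replace the ticket by $y=W_S(s)$.

While in $S$, keep the total infection rate at $r=\theta^z$ as long as $K_S(t)<y$. Divide it among the members $i\notin S$ in proportion to $w_{S,i}(t)$. Once $K_S(t)\ge y$, set all rates to zero for good. This mechanism satisfies (A2) and (A3), with $\lambda^1=\theta\lambda^0$.

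We claim that the entrance time into $S$, jointly with $X=x$, has law $r^{|S|}e^{-rs}dW_S(s)$. This holds for $S=\emptyset$. Suppose it holds for $S$. Under $dW_S$ restricted to $[0,t]$, the ticket has Lebesgue measure on $(0,W_S(t))$. So the probability of being in $S$ and still exposed at time $t$ is
$$r^{|S|}e^{-rt}\{W_S(t)-K_S(t)\}.$$
Transitions to $S\cup\{i\}$ therefore have density $r^{|S|+1}e^{-rt}w_{S,i}(t)$. Summing over predecessors proves the claim by induction. The probability of ending in $S$ is the entrance probability minus the exit probability, which is (2).

**Step 2: $\mathcal D$ is compact and convex.** The constraints on $(\pi,w)$ are convex. By (7), the flows form a bounded subset of $\mathbb R^{\mathcal X}$ times a finite product of copies of $L^2(e^{-\theta t}dt)$. This subset is norm closed: along a subsequence the $w$ converge almost everywhere, the $W$ converge by (7), and the constraints pass to the limit. It is therefore weakly compact. The map (2) is linear and continuous, so $\mathcal D$ is compact and convex.

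**Step 3: some flow attains $v_\theta(f_0,f_1)$.** Let $\pi$ be the point mass at a maximizer $x$ of $V_{x,\emptyset}(1)$. Construct the flow in order of increasing $k=|S|$.

Given $W_S$, let $K_S$ be the maximizer in Lemma A.2 for $V=\max_iV_{S\cup\{i\}}-R_S$. At time $t$, assign all of $W_S(t)-K_S(t)$ to the first $i$ that maximizes $V_{S\cup\{i\}}(\ell_{k+1}(t))$. For the whole cluster take $K_S=W_S$. By (3) and Lemma A.2,
$$\int V_S(\ell_k)e^{-s}dW_S=\int R_S(\ell_k)e^{-s}dW_S-\Lambda_{R_S}(W_S,K_S)+\sum_{i\notin S}\int V_{S\cup\{i\}}(\ell_{k+1})e^{-t}w_{S,i}\,dt .$$
By (2), the first two terms on the right add up to $f_0(S)P^0(S)+f_1(S)P^1(S)$. When we sum over $S$, the last terms cancel the left sides for all $S\ne\emptyset$. This leaves $V_\emptyset(1)=P^0f_0+P^1f_1$.

**Step 4: $\mathcal C_\theta\subset\mathcal D$.** Apply Lemma A.3 with $A=\{j\}$, and average over $j$ and the other assignments. This gives
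$$P^0f_0+P^1f_1\le v_\theta(f_0,f_1)$$
on $\mathcal C_\theta$ for nonnegative $f_0,f_1$. Adding constants to $f_0$ and $f_1$ changes both sides equally, so the inequality holds for all $f_0,f_1$. By Steps 2 and 3, no hyperplane strictly separates a point of $\mathcal C_\theta$ from the compact convex set $\mathcal D$. Hence $\mathcal C_\theta=\mathcal D$. ∎

### B.2 Proof of Theorem 3.1

By Theorem 4.1, $(P^0,P^1)$ comes from a flow. Let $\tilde W_k$ and $\tilde K_k$ be the sums of $W_{x,S}$ and $K_{x,S}$ over records with $|S|=k$, and put $\tilde w_{k+1}=\tilde W_k-\tilde K_k$. Then
$$\tilde W_0\equiv1,\qquad\tilde K_k\in\mathcal K(\tilde W_k),\qquad\tilde W_k(t)=\int_0^t\tilde w_k\quad(k\ge1).$$
Summing (2) shows that $\tilde w_k$ satisfies (1). We use this notation again in B.3 and B.4.

Let $F_k(t)=\int_{[0,t]}e^{-s}d\tilde W_k(s)$. Since $\tilde w_k\le\tilde W_{k-1}$,
$$F_k(t)\le\min\Big\{\bar\mu_k,\ \int_0^te^{-s}\tilde W_{k-1}(s)\,ds\Big\}=\min\Big\{\bar\mu_k,\ \int_0^tF_{k-1}(t-u)e^{-u}du\Big\}.$$
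The chain with deadlines $d(\mu)$ has $w_k=W_{k-1}\mathbf 1\{t<d_k\}$. Its functions $F_k^*$ therefore satisfy this relation with equality. By induction, $F_k\le F_k^*$.

Both $F_k$ and $F_k^*$ have total mass $\bar\mu_k$, and $\ell_k$ is increasing. Hence
$$\bar\nu_k=\int\ell_k\,dF_k\ \ge\ \int\ell_k\,dF_k^*=B_k(\theta d(\mu)).$$
The last equality holds because the treated infection times in the chain are $\Gamma_i/\theta$.

For the second bound, repeat the argument with $F_k(t)=\int_{[0,t]}\theta^ke^{-\theta s}d\tilde W_k(s)$, the kernel $\theta e^{-\theta u}$, and the chain with deadlines $d(\nu)/\theta$. Now the total mass is $\bar\nu_k$, and $\bar\mu_k=\int\ell_k^{-1}dF_k$ has a decreasing integrand. ∎

### B.3 Proof of Theorem 3.2

Uniqueness follows from Lemma A.4. If all steps have a solution, then $w_1,\dots,w_n$ form a flow along $\emptyset\subset\{1\}\subset\{1,2\}\subset\cdots$ in a cluster of size $n$. This flow has outbreak-size laws $(\mu,\nu)$, so the pair is compatible by Theorem 4.1.

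Conversely, suppose $(\mu,\nu)$ is compatible, and take $\tilde W_k,\tilde K_k$ from B.2. We prove by induction that the first $k$ steps have a solution and that
$$\int V(\ell_k)e^{-s}d\tilde W_k\le\int V(\ell_k)e^{-s}dW_k\qquad\text{for all }V\in\mathcal L. \tag{8}$$
For $k=0$ this is an equality. Assume it for some $k<n$. Apply Lemma A.2, then (8) to $\mathsf TV\in\mathcal L$, and then Lemma A.2 again. This gives
$$\Lambda_V(\tilde W_k,\tilde K_k)\le\max_{K\in\mathcal K(W_k)}\Lambda_V(W_k,K)\qquad\text{for all }V\in\mathcal L. \tag{9}$$

Fix $V\in\mathcal L$, and let $\mathcal E\subset\mathbb R^3$ consist of the triples $(\Lambda_1,\Lambda_{\rm id},\Lambda_V)(W_k,K)$ for $K\in\mathcal K(W_k)$. This set is convex. It is compact by Helly's selection theorem and dominated convergence.

For $b\ge0$ and real $a_0,a_1$, the function $a_0+a_1\ell+bV(\ell)$ belongs to $\mathcal L$. By (9), the triple of $(\tilde W_k,\tilde K_k)$ cannot be strictly separated from the closed convex set $\mathcal E-\{(0,0,u):u\ge0\}$. So it belongs to that set. The first two coordinates of this triple are $\bar\mu_{k+1}$ and $\bar\nu_{k+1}$. Thus some $K\in\mathcal K(W_k)$ has these same two coordinates and satisfies $\Lambda_V(W_k,K)\ge\Lambda_V(\tilde W_k,\tilde K_k)$.

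By Lemma A.4, we may replace $K$ by a window. This window solves step $k+1$. By uniqueness it does not depend on $V$. The last inequality therefore holds for all $V\in\mathcal L$, and it is (8) at level $k+1$. ∎

### B.4 Proof of Proposition 3.3

Let $F$ be smooth and convex on $(0,\infty)$, with $F(1)=0$ and with $F(\ell)$ and $\ell F'(\ell)$ of order at most $\ell\log\ell$ at infinity. By (2),
$$P^0(x,S)=\int e^{-t}dK_{x,S},\qquad P^1(x,S)=\int\ell_{|S|}e^{-t}dK_{x,S}.$$
Jensen's inequality and integration by parts give
$$\sum_{x,S}P^0F(P^1/P^0)\le\sum_{k=0}^n\int F(\ell_k)e^{-t}d\tilde K_k=\sum_{k=0}^{n-1}\int(\mathcal AF)(\ell_k)e^{-t}\tilde w_{k+1}\,dt, \tag{10}$$
where $\mathcal AF(\ell)=(1-\theta)\ell F'(\ell)+F(\theta\ell)-F(\ell)$. By (1), replacing $\mathcal AF(\ell)$ on the right by $1$ gives $m_0$, and replacing it by $\theta\ell$ gives $m_1$.

(a) For $F=-\log\ell$ we have $\mathcal AF=\phi(\theta)$. For $F=\ell\log\ell$ we have $\mathcal AF=\theta\ell\,\phi(1/\theta)$. Substitute these into (10).

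(b) Let $\rho_s=(1-s)\nu+s\mu$. By Taylor's formula and the Cauchy–Schwarz inequality,
$$\mathrm{KL}(\mu\|\nu)=\int_0^1(1-s)\sum_k\frac{\{\mu(k)-\nu(k)\}^2}{\rho_s(k)}\,ds\ge\frac{(m_0-m_1)^2}{2\bar\sigma^2}.$$
Combine this with (a) and $\mathrm{KL}(\mu\|\nu)\le\mathrm{KL}(P^0\|P^1)$. If $\bar\sigma^2=0$, then $m_0=m_1$ and there is nothing to prove.

(c) Put $u=p\ell+1-p$ and $\tilde u=p\theta\ell+1-p$, and take $F=p\ell\log\ell-u\log u$. The left side of (10) is then $\mathcal I$, and
$$\mathcal AF=p\theta\ell\log\theta-\tilde u\log(\tilde u/u)=\tilde u\ \mathrm{kl}\big(p\theta\ell/\tilde u\,\|\,p\ell/u\big)\le C(\theta)\,\tilde u .$$
This proves the bound. For clusters of size one with risks $1-e^{-d}$ and $1-e^{-\theta d}$, the uninfected contribute $O(d^2)$ to $\mathcal I$. So, as $d\to0$, the information per case tends to $\mathrm{kl}\big(p\theta/(p\theta+1-p)\,\|\,p\big)$. ∎

### B.5 Proof of Theorem 4.2

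By Theorem 4.1, the expression in braces in (4) is the maximum over $\mathcal C_\theta$ of
$$P^0g-P^1g+\sum_{z=0}^1\big\{Q^z\psi_z-P^z(\psi_z\circ o_z)\big\}.$$
This function is affine in each of $(P^0,P^1)$ and $(\psi_0,\psi_1)$, and $\mathcal C_\theta$ is compact and convex. By the minimax theorem (Sion, 1958), we may exchange the infimum and the maximum.

The inner infimum is $-\infty$ unless $(P^0,P^1)$ reproduces $(Q^0,Q^1)$, in which case it is $P^0g-P^1g$. The pairs that reproduce the data form a nonempty compact convex set. So the attainable values form a closed interval with upper end $\mathrm{UB}(g)$. Replacing $g$ by $-g$ gives the lower end. ∎

### B.6 Proof of Theorem 4.3

(a) Bound $\Pr(Z=z)$ using (A1). Then apply Lemma A.3 to all clusters, with $f_0=(1-p)h(0,o_0)$ and $f_1=p\,h(1,o_1)$.

(b) Fix a possible value $\omega$ of $\hat\omega$. Suppose first that $I_\theta(\omega)<\infty$, with minimizer $P^*$. Put $h=\omega/P^*$ on the support of $\omega$ and $h=0$ elsewhere.

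For $P\in\mathcal P_\theta$, the derivative of $\mathrm{KL}(\omega\|(1-s)P^*+sP)$ at $s=0$ is $1-Ph$, and it must be nonnegative. Hence $v(h)\le1$. On the event $\hat\omega=\omega$, we have $\prod_jh(O_j)=e^{JI_\theta(\omega)}$. Part (a) and Markov's inequality give
$$\Pr(\hat\omega=\omega)\le\kappa e^{-JI_\theta(\omega)}. \tag{11}$$

If $I_\theta(\omega)=\infty$, convexity of $\mathcal P_\theta$ gives a cell $o$ with $\omega(o)>0$ and $P(o)=0$ for all $P\in\mathcal P_\theta$. Applying (a) to $h=1+b\mathbf 1_{\{o\}}$ and letting $b\to\infty$ gives (11) again.

There are at most $M$ possible values of $\hat\omega$. By (11), each value with $\hat p_\theta\le\alpha$ has probability at most $\alpha/M$.

(c) Almost surely, $\hat\omega\to\omega$ and the two supports eventually agree. The function $I_\theta$ is convex, and whether it is finite depends only on the support. It is therefore either infinite or continuous on the relative interior of the face of the simplex containing $\omega$. Since $\log M=O(\log J)$, the stated limit follows. Because $\mathcal P_\theta$ is closed, the limit is zero exactly when $\omega\in\mathcal P_\theta$.

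For optimality we use the standard change of measure. Assume $I=I_\theta(\omega)<\infty$, with minimizer $P^*$, and let $\mathrm{LR}_J=\prod_j\omega(O_j)/P^*(O_j)$. Validity of $p_J$ under $P^*$ gives
$$\Pr{}_\omega\big(p_J\le e^{-J(I+2\epsilon)},\ \mathrm{LR}_J\le e^{J(I+\epsilon)}\big)\le e^{-J\epsilon}.$$
Also $J^{-1}\log\mathrm{LR}_J\to I$ almost surely. The Borel–Cantelli lemma now gives $\limsup(-J^{-1}\log p_J)\le I+2\epsilon$ for every $\epsilon>0$. ∎
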